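\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\title{Subpolynomial Color Extension for\\ $(\Delta+1)$-Edge Coloring in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing's theorem is proved by showing that any partial $(\Delta+1)$-edge coloring of a graph of maximum degree $\Delta$ can be \emph{extended} to one more edge, after some edges are recolored. In an $n$-vertex graph, $O(\Delta^7\log n)$ recolorings always suffice (Christiansen, 2023), and $\Omega(\Delta\log(n/\Delta))$ may be needed (Chang, He, Li, Pettie and Uitto, 2018).

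The graphs behind this lower bound are dense, in the sense that their \emph{arboricity} $\alpha$ is proportional to $\Delta$. Bounds that do not depend on $\Delta$ have been known only for forests, or with about $2\alpha$ additional colors.

We show that every partial $(\Delta+1)$-edge coloring can be extended to any given edge with $\alpha^{O(1)}\cdot 2^{O(\sqrt{\log n})}$ recolorings, which can be found within the same time. For planar graphs this is $n^{o(1)}$, whatever the maximum degree. If $\Delta$ is at least a constant times $\alpha+\log n$, then $n^{O(1/\log(\Delta/\alpha))}$ recolorings suffice, even with only $\Delta$ colors. We also prove a lower bound, which shows that this exponent is optimal up to a constant factor for $\Delta$ colors when $\Delta\ge 2^{\sqrt{\log n}}$, and for $\Delta+1$ colors when $\Delta\ge n^{1/\log\log n}$, already on trees. Our algorithm replaces Vizing chains by a random branching process.
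\end{abstract}

\section{Introduction}

A \emph{partial $q$(-edge) coloring} of a simple graph $G$ assigns colors from $[q]:=\{1,\ldots,q\}$ to some of the edges, so that edges with a common endpoint get different colors. An \emph{extension} of a partial coloring $\chi$ to an uncolored edge $e$ is a partial $q$-coloring whose colored edges are $e$ and those of $\chi$. Its \emph{recourse} is the number of edges of $\chi$ that change color. Vizing \cite{Viz64} proved that an extension always exists for $q=\Delta+1$, where $\Delta$ is the maximum degree of $G$. In an $n$-vertex graph, his argument finds one in $O(n)$ time (see \cite{MG92}).

Extensions of small recourse, also known as small \emph{augmenting subgraphs}, underlie many distributed, dynamic and sequential coloring algorithms. Following Greb\'ik and Pikhurko \cite{GP20} and Bernshteyn \cite{Ber22}, the dependence on $n$ was reduced to logarithmic.\footnote{Logarithms are to base 2, and $\tilde O$ hides factors polylogarithmic in $n$.}

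\begin{theorem}[Christiansen \cite{Chr23}; Bernshteyn and Dhawan {\cite[Sections 5--6]{BD25}}]\label{th:known}
Let $\chi$ be a partial $(\Delta+1)$-coloring of an $n$-vertex graph of maximum degree $\Delta$, and let $e$ be an uncolored edge. Then $\chi$ has an extension to $e$ of recourse $O(\Delta^7\log n)$ \cite{Chr23}. Moreover, a randomized algorithm finds an extension to $e$ in time $\Delta^{O(1)}\log n$ with high probability \cite{BD25}.
\end{theorem}

Bhattacharya, Costa, Solomon and Zhang \cite{BCSZ25} gave an algorithm with expected time $\tilde O(\Delta^2+\sqrt{\Delta n})$. None of these bounds improves on $O(n)$ once $\Delta\ge\sqrt n$. In general graphs a polynomial dependence on $\Delta$ is unavoidable, as Chang, He, Li, Pettie and Uitto \cite{CHLPU} constructed colorings that require recourse $\Omega(\Delta\log(n/\Delta))$.

\medskip
\noindent\textbf{Bounded Arboricity.}
In the construction of \cite{CHLPU} the \emph{average} degree is also of order $\Delta$. It therefore says nothing about sparse graphs with a few vertices of high degree.

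\begin{definition}
The \emph{arboricity} $\alpha$ of a graph is the least number of forests that cover its edges.
\end{definition}

Planar graphs have $\alpha\le3$, while their maximum degree can be as large as $n-1$. For low arboricity, small recourse is known if the palette is enlarged. Recourse $O(\epsilon^{-1}\log n)$ was obtained with $\Delta+(4+\epsilon)\alpha$ colors \cite{BCPS24b,CRV24}, and then by Sadeh and Kaplan \cite{SK26} with $\Delta+(2+\epsilon)\alpha-1$ colors. For forests, the recourse is $O(\log n)$ with $\Delta+1$ colors \cite{SK26}, and $2^{O(\sqrt{\log n})}$ with $\Delta\ge 3$ colors \cite{KNS26}.

This leaves open whether, for Vizing's palette, the parameter $\Delta$ in Theorem~\ref{th:known} can be replaced by $\alpha$. To our knowledge, no sublinear bound was known even for planar graphs with $\Delta=\sqrt n$. We show that the replacement is possible, at the price of a subpolynomial factor.

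\begin{theorem}\label{th:main}
Let $\chi$ be a partial $(\Delta+1)$-coloring of an $n$-vertex graph of maximum degree $\Delta$ and arboricity $\alpha$, and let $e$ be an uncolored edge. Then $\chi$ has an extension to $e$ of recourse $O(\alpha^7\cdot2^{8\sqrt{\log n}})$. Moreover, a randomized algorithm finds an extension to $e$ in expected time $\alpha^{O(1)}\cdot2^{O(\sqrt{\log n})}$.
\end{theorem}

Theorem~\ref{th:main} follows by combining Theorem~\ref{th:known} with the next result. Here the cost \emph{decreases} with $\Delta$, and the extra color is not needed.

\begin{theorem}\label{th:large}
Let $\chi$ be a partial $q$-coloring of an $n$-vertex graph of maximum degree $\Delta$ and arboricity $\alpha$, where $\Delta\le q\le2\Delta$ and $q\ge2^{12}(\alpha+\log n)$. Then $\chi$ has an extension to any uncolored edge with recourse
\[
O\!\left(n^{8/\log(q/(2\alpha))}\right),
\]
and a randomized algorithm finds such an extension in expected time of the same order.
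\end{theorem}

\noindent\textbf{Remark.}
Both theorems hold for every coloring and every uncolored edge; only the algorithm's coins are random. The running times assume standard data structures, which are built once in linear time (App.~\ref{app:ds}). If $\Delta\ge\alpha n^{\epsilon}$ for a constant $\epsilon>0$, then Theorem~\ref{th:large} gives constant recourse and constant expected time. We have not optimized the constants.

\medskip
In the other direction, the known lower bound for sparse graphs is $\Omega(\log n/\log\Delta)$ \cite{SK26}. For small palettes and large $\Delta$ we improve it exponentially.

\begin{theorem}\label{th:lower}
Let $c\ge0$, $\alpha\ge1$ and $\Delta\ge2\alpha+2c+1$ be integers, and suppose that
\[
X:=\min\left\{n^{1/(22\log\Delta)},\ \ 2^{\sqrt{(\log n)/22}},\ \ \frac{\alpha\log n}{6c}\right\}\ \ge\ 2,
\]
where the last term is omitted if $c=0$. There is a bipartite graph with at most $n$ vertices, maximum degree $\Delta$ and arboricity at most $\alpha$, and a partial $(\Delta+c)$-coloring of it with one uncolored edge, for which every extension has recourse at least $X/2$. If $\alpha=1$, the graph is a tree.
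\end{theorem}

Together, Theorems~\ref{th:large} and~\ref{th:lower} determine the exponent in a wide range of parameters.

\begin{corollary}\label{cor:tight}
Let $n$ be sufficiently large, $2^{\sqrt{\log n}}\le\Delta<n$ and $1\le\alpha\le\sqrt\Delta$. Consider graphs with at most $n$ vertices, maximum degree $\Delta$ and arboricity at most $\alpha$. Up to constant factors, the worst-case optimal recourse with $\Delta$ colors is $n^{\Theta(1/\log\Delta)}$. The same holds with $\Delta+1$ colors if $\alpha\log n\ge n^{1/\log\Delta}$, and in particular for every such $\alpha$ if $\Delta\ge n^{1/\log\log n}$.
\end{corollary}

Two gaps remain in Theorem~\ref{th:main}. By \cite{CHLPU}, the exponent of $\alpha$ is at least 1, but we do not determine it. We also do not know whether $2^{O(\sqrt{\log n})}$ can be replaced by a polylogarithmic factor. With $\Delta$ colors it cannot, by Theorem~\ref{th:lower}.

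\subsection{Technical Overview and Conceptual Contribution}

The algorithms of \cite{Ber22,Chr23,BD25,BCSZ25} \emph{shift} colors along fans and alternating paths, so that a single uncolored edge travels through the graph. Their analyses compare the number of chains that can be built with the number of chains that can end at the same place. Both the length of a fan and the number of alternating paths through a vertex are governed by $\Delta$, and they remain large at a high-degree vertex of a sparse graph.

The algorithms for sparse graphs \cite{BCPS24b,CRV24} also move a single uncolored edge. They arrange the vertices in $O(\log n)$ levels, such that each vertex has $O(\alpha)$ edges that do not lead to a lower level, and they push the uncolored edge downwards. The $O(\alpha)$ extra colors are what allows them to avoid the other edges.

\subsubsection{Our approach}

We allow the number of uncolored edges to grow. In return, every step can choose among almost all $q$ colors, including colors that are missing at neither endpoint.

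\medskip
\noindent\textbf{A branching step.}
Let $xy$ be uncolored, and let $a$ be missing at $x$. We pick a random color $\delta$ and free it at $x$, as follows. The $\delta$-edge $xz$ is recolored with $a$, and the $a$-edge $zz'$ at $z$ loses its color. We do the same at $y$, and then give $xy$ the color $\delta$. One uncolored edge has been replaced by at most two, and we repeat the step on each of them. A branch dies when an edge that it would have to change does not exist.

\medskip
\noindent\textbf{Reading a branch backwards.}
Orient the graph with out-degrees at most $d=O(\alpha)$, and use only colors $\delta$ for which $xz$ points from $z$ to $x$. Then $x$ can be recovered from $z$ with $d$ guesses. Recovering the color $a$ may take $q$ guesses, but we show that this happens in at most every second step. So about $(qd)^{t/2}$ branches of length $t$ can end at a given place, whereas each branch is followed with probability about $q^{-t}$. All branches therefore die within $t=O(\log n/\log(q/d))$ steps, and the total cost is $O(2^t)$.

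\medskip
\noindent\textbf{Keeping the branches apart.}
This count refers to the original coloring, so no edge may be changed twice. Since $2^t$ can be far larger than $q$, branches will meet, and a step must reject every color that leads to an edge already used. The orientation also bounds how many steps can compete for one edge. It follows that each step loses only $O(d+\log n)$ colors, however large the process becomes.

\medskip
\noindent\textbf{The lower bound.}
We take a layered graph of the kind used in \cite{CHLPU} on a small part of the palette, and block all the other colors at each vertex by recursive copies of the construction. A recoloring must either cross all the layers or bring in a blocked color. A blocked color has to be freed at \emph{both} ends of an edge, so the cost doubles with each level of the recursion.

\subsection{Related Work}

Counting chains by reconstructing them from their ends is central to \cite{GP20,Ber22,Chr23,BD25}. Bhattacharya, Costa, Panski and Solomon \cite{BCPS24a} bound the number of alternating paths through an edge by the smaller degree of its endpoints, and use this to color a \emph{random} uncolored edge quickly in sparse graphs. Claims~\ref{cl:calm} and~\ref{cl:depth} use an oriented form of this count for paths of two edges. Freeing randomly chosen colors next to uncolored edges is also a step in the near-linear time algorithm of Assadi et al.\ \cite{ABB25}, which extends a coloring to many edges at once. Sadeh and Kaplan \cite{SK26} discuss recolorings that duplicate the uncolored edge, and show that general recolorings can be much cheaper than shifts.

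Graphs with $\Delta\ge4\alpha$ can be colored from scratch with $\Delta$ colors; Kowalik \cite{Kow24} does so in time $\tilde O(m\alpha^3)$ for graphs with $m$ edges. For forests and $\Delta$ colors, Theorem~\ref{th:lower} shows that the bound $2^{O(\sqrt{\log n})}$ of Kaplan, Naori and Sadeh \cite{KNS26} is optimal up to the constant in the exponent when $3\le\Delta\le2^{\sqrt{\log n}}$. Our lower bound concerns a given coloring. It does not apply to dynamic algorithms that choose which colorings to maintain.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and maximum degree $\Delta$. We fix an orientation of $G$ in which every out-degree is at most $d$, where $1\le d\le2\alpha$ (see App.~\ref{app:ds}). We work in the word RAM model and can draw a uniformly random color in constant time.

\subsection{Slots and Cells}

Let $\chi$ be a partial $q$-coloring with $q\ge\Delta$. A \emph{slot} is a pair $(v,a)\in V\times[q]$. It is \emph{occupied} if $v$ has an edge of color $a$ under $\chi$, and in that case $v[a]$ denotes the other endpoint of this edge. Otherwise $a$ is \emph{missing} at $v$. Each endpoint of an uncolored edge has a missing color.

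\begin{definition}
The \emph{cell} of a slot $(v,a)$ is $\cell(v,a):=\{(v,a),(v[a],a)\}$ if the slot is occupied, and $\cell(v,a):=\{(v,a)\}$ otherwise.
\end{definition}

The cells partition the slots. We identify a cell of two slots with the corresponding colored edge. Slots, cells and the notation $v[a]$ always refer to the input coloring $\chi$.

If an edge $uv$ has color $a$ under some assignment of colors, we say that it \emph{claims} the slots $(u,a)$ and $(v,a)$. An assignment is a partial coloring exactly when no slot is claimed twice.

\subsection{A Tail Bound}

We use the following standard bound for a process that makes a bounded number of random steps.

\begin{lemma}\label{lem:tail}
Let $Y_i\in[0,2]$ be determined by the first $i$ steps, and let $\mu_i$ be its expectation given the first $i-1$ steps. If $\sum_i\mu_i\le\mu$ always holds, then $\pr(\sum_iY_i\ge2\mu+2\lambda)\le2^{-\lambda}$ for every $\lambda>0$.
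\end{lemma}

\begin{proof}
By convexity, $2^{y/2}\le1+y/2$ on $[0,2]$. Hence the conditional expectation of $2^{Y_i/2}$ is at most $1+\mu_i/2\le2^{\mu_i}$, and so $\ex[2^{\sum_i(Y_i/2-\mu_i)}]\le1$. If $\sum_iY_i\ge2\mu+2\lambda$, then the exponent is at least $\lambda$. Markov's inequality completes the proof.
\end{proof}

\section{An Extension Algorithm with Runtime $n^{O(1/\log(q/\alpha))}$}\label{sec:alg}

In this section we prove Theorem~\ref{th:large}. Put
\[
D:=d+\log n,\qquad K:=q/d,\qquad t:=\left\lceil\frac{4\log(16n^2)}{\log K}\right\rceil .
\]
We assume only that $\Delta\le q\le2\Delta$ and $q\ge2^{11}D$, which follows from the hypotheses of the theorem. Note that $q<2n$ and $K\ge2^{11}$. Consequently
\begin{equation}\label{eq:size}
2^t\ \le\ 2\cdot2^{16/11}\cdot n^{8/\log K}\ \le\ 6\,n^{8/\log K}.
\end{equation}

\subsection{Tasks and Arms}

A \emph{task} consists of an edge $uv$ that needs a color, together with one slot at $u$ and one slot at $v$, which are called its \emph{tokens}. A token $(v,a)$ reserves the color $a$ at $v$ for the use of this task. The algorithm \emph{marks} the cells that it has used.

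\begin{definition}\label{def:arm}
The \emph{arm} of a token $(v,a)$ in a color $\delta$ consists of one or two cells.
\begin{itemize}
\item Its \emph{first cell} is $\cell(v,\delta)$, with \emph{entry slot} $(v,\delta)$.
\item If $(v,\delta)$ is occupied and $z=v[\delta]$, then its \emph{second cell} is $\cell(z,a)$, with entry slot $(z,a)$.
\end{itemize}
If $(z,a)$ is occupied as well and $z'=z[a]$, then the \emph{child} of the arm is the task with edge $zz'$, \emph{near token} $(z,\delta)$ and \emph{far token} $(z',a)$.
\end{definition}

\begin{definition}\label{def:adm}
A color $\delta$ is \emph{admissible} for a task if, for each of its tokens $(v,a)$,
(i) no edge directed out of $v$ has color $\delta$ under $\chi$, and
(ii) no cell of the arm of $(v,a)$ in color $\delta$ is marked.
\end{definition}

By (i), whenever an arm in an admissible color has a second cell, the edge $vz$ is directed from $z$ to $v$.

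\subsection{Algorithm \texttt{Branch-Extend}: Coloring an Edge by a Tree of Tasks}

The algorithm only records new colors, and leaves $\chi$ unchanged while it runs. We call one iteration of its while loop a \emph{step}. The root task has depth 0, and a child is one level deeper than the task that created it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An oriented graph $G$, a partial $q$-coloring $\chi$ and an uncolored edge $e=xy$}
\KwOut{A list of new colors that extends $\chi$ to $e$, or failure}
Pick a color $a_x$ missing at $x$ and a color $a_y$ missing at $y$\;
\lIf{$a_x=a_y$}{assign $a_x$ to $e$ and \Return}
Mark $\cell(x,a_x)$ and $\cell(y,a_y)$\;
Enqueue the \emph{root} task, with edge $e$ and tokens $(x,a_x)$ and $(y,a_y)$\;
\While{the queue is not empty}{
  Dequeue a task $\tau$\;
  Draw uniformly random colors until one of them, $\delta$, is admissible for $\tau$\;
  Assign $\delta$ to the edge of $\tau$\;
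  \ForEach{token $(v,a)$ of $\tau$}{
    Mark the cells of the arm of $(v,a)$ in color $\delta$\;
    \lIf{the first cell is an edge}{assign $a$ to this edge}
    \lIf{the second cell exists and is an edge}{enqueue the child of the arm}
  }
}
\Return the list of assignments\;
\BlankLine
\textbf{Cutoff:} fail as soon as a task of depth $t$ is created, or more than $16\cdot2^t$ colors are drawn\;
\caption{\texttt{Branch-Extend}$(G,\chi,e)$}
\end{algorithm}

From now on we assume that $a_x\ne a_y$, since the other case is trivial.

\begin{observation}\label{obs:inv}
The following hold throughout the run.
\begin{enumerate}
\item The two tokens of a task have different colors and lie in marked cells. The edge of a task other than the root is a marked cell.
\item No cell is marked twice.
\item No slot is a token of two tasks, and no token is the entry slot of a marked arm.
\end{enumerate}
\end{observation}

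\begin{proof}
All three statements hold initially. Consider a step on a task with tokens $(u,a)$ and $(v,b)$, which chooses $\delta$. The cells of both tokens are marked, so $\delta\notin\{a,b\}$. The first cells of the two arms have color $\delta$, and their second cells have the distinct colors $a$ and $b$. The two first cells can coincide only if $\chi(uv)=\delta$. This is impossible, because $uv$ is either uncolored under $\chi$ or a marked cell. So the cells of the two arms are pairwise distinct, and they were unmarked before the step.

The tokens of a child are the two slots of its arm that are not entry slots. Their colors are $\delta$ and one of $a,b$, and the edge of the child is the second cell of the arm. Hence all three statements are preserved.
\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm \texttt{Branch-Extend} runs in expected time $O(2^t)$. If it does not fail, then its assignments define an extension of $\chi$ to $e$ of recourse less than $3\cdot2^t$.
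\end{lemma}

\begin{proof}
Testing a color and carrying out a step take $O(1)$ dictionary operations each, so the cutoff gives the time bound. Suppose that the algorithm does not fail. The tasks form a binary tree with depths $0,\ldots,t-1$. There are thus fewer than $2^t$ tasks, and each of them makes at most three assignments.

The edges that are assigned a color are $e$ and the marked cells that are edges. Indeed, a first cell is assigned a color when it is marked, and a second cell when its task is dequeued. By Observation~\ref{obs:inv}, no edge is assigned two colors. Every other colored edge keeps its color and claims the two slots of its own cell, which is unmarked.

It remains to check the slots claimed by the edges with assigned colors. The edge of a task claims the entry slots of the first cells of its two arms. The first cell $vz$ of the arm of a token $(v,a)$ claims this token and the entry slot $(z,a)$ of the second cell. All these slots lie in marked cells. By Observation~\ref{obs:inv}, each slot is an entry slot of at most one arm or a token of at most one task, and never both. Since each token has only one marked arm, no slot is claimed twice.
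\end{proof}

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:success}
Algorithm \texttt{Branch-Extend} fails with probability at most $3/8$.
\end{lemma}

\begin{proof}
We keep track of the marked cells in the following sets, which depend only on $G$ and $\chi$:
\[
Z_v:=\{\cell(v,a):a\in[q]\}\quad(v\in V),\qquad
Z_{v,a}:=\{\cell(z,a):vz\in E\}\quad(v\in V,\ a\in[q]).
\]
There are at most $n+nq\le3n^2$ such sets, and each has at most $q$ cells. For such a set $Z$, let $F(Z)$ and $S(Z)$ be the numbers of its cells that have been marked so far as first cells and as second cells, respectively. We call the state of the algorithm \emph{calm} if
\[
S(Z)<16D\quad\text{and}\quad F(Z)<152D\qquad\text{for each of these sets $Z$.}
\]
The \emph{calm run} is the run of the algorithm without the cutoff, halted as soon as the queue is empty or a step ends in a state that is not calm. Every step of the calm run thus starts in a calm state. The number of steps is bounded, since each step marks a new cell.

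We derive the lemma from three claims.

\begin{claim}\label{cl:adm}
In a calm state, every task has at least $q/2$ admissible colors.
\end{claim}

\begin{claim}\label{cl:calm}
The calm run reaches a state that is not calm with probability at most $1/8$.
\end{claim}

\begin{claim}\label{cl:depth}
The calm run creates a task of depth $t$ with probability at most $1/8$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:adm}]
Counting also the two cells marked at the start, each set $Z$ has at most $2+168D\le169D$ marked cells. Fix a token $(v,a)$. Condition (i) of Definition~\ref{def:adm} excludes at most $d$ colors. The first cell of the arm lies in $Z_v$ and determines $\delta$, so it is marked for at most $169D$ colors. The second cell lies in $Z_{v,a}$. Distinct colors $\delta$ give distinct neighbors $z$, and a cell has at most two slots, so the second cell is marked for at most $2\cdot169D$ colors. The two tokens together exclude at most $2\cdot508D\le q/2$ colors.
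\end{proof}

A step chooses a uniformly random admissible color. By Claim~\ref{cl:adm},
\begin{equation}\label{eq:prob}
\text{given the past, a step of the calm run chooses any fixed color with probability at most }2/q .
\end{equation}

\begin{proof}[Proof of Claim \ref{cl:calm}]
We first consider second cells. Fix a slot $(z,a)$. It can become the entry slot of a second cell only in a step whose task has a token $(v,a)$, where $v$ is an out-neighbor of $z$, and only if that step chooses the color $\chi(vz)$. There are at most $d$ such slots $(v,a)$, and by Observation~\ref{obs:inv} each of them is a token in at most one step. By \eqref{eq:prob}, the conditional probabilities that $(z,a)$ becomes such an entry slot add up to at most $2d/q$ over the whole run.

A set $Z$ contains at most $2q$ slots, so the conditional expectations of the increments of $S(Z)$ add up to at most $4d$. Each increment is at most 2. Lemma~\ref{lem:tail} with $\lambda=8\log n$ shows that $S(Z)$ reaches $16D\ge8d+16\log n$ with probability at most $n^{-8}$.

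Next we count the tokens that have been created at a vertex $v$. At most one belongs to the root. A near token $(v,\delta)$ has the color of an edge directed out of $v$, so there are at most $d$ near tokens. A far token lies in a second cell that belongs to $Z_v$, so there are at most $S(Z_v)$ far tokens. Hence in a calm state at most $1+d+16D\le17D$ tokens have been created at $v$. As the last step of the calm run starts in a calm state, at most $17D$ of its steps have a token at $v$.

A slot $(v,\delta)$ becomes the entry slot of a first cell only if one of these steps chooses $\delta$. By \eqref{eq:prob}, the conditional expectations of the increments of $F(Z)$ add up to at most $2q\cdot17D\cdot(2/q)=68D$. By Lemma~\ref{lem:tail}, $F(Z)$ reaches $152D\ge136D+16\log n$ with probability at most $n^{-8}$.

A union bound over the sets $Z$ gives a total probability of at most $6n^{-6}<1/8$.
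\end{proof}

\begin{proof}[Proof of Claim \ref{cl:depth}]
A \emph{trace} consists of slots $s_0,\ldots,s_t$, colors $\delta_0,\ldots,\delta_{t-1}$ and labels $w_1,\ldots,w_t\in\{\mathsf{near},\mathsf{far}\}$ with the following properties. The slot $s_0$ is a token of the root. For $0\le i<t$, write $s_i=(v,a)$. Then $z=v[\delta_i]$ and $z'=z[a]$ exist, the edge $vz$ is directed from $z$ to $v$, and
\[
s_{i+1}=\begin{cases}(z,\delta_i)&\text{if }w_{i+1}=\mathsf{near},\\ (z',a)&\text{if }w_{i+1}=\mathsf{far}.\end{cases}
\]
The set of traces does not depend on the run. A trace is \emph{followed} if, for $i=0,\ldots,t-1$ in turn, the calm run dequeues the task with token $s_i$ and chooses $\delta_i$ for it. If a task of depth $t$ is created, then its ancestors define a trace that is followed. Applying \eqref{eq:prob} to these $t$ steps in order, a fixed trace is followed with probability at most $(2/q)^t$.

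To count the traces, fix $s_t$ and the labels, in at most $nq\cdot2^t$ ways. We recover $s_i=(v,a)$ and $\delta_i$ from $s_{i+1}$, for $i=t-1,\ldots,0$.
\begin{itemize}
\item If $w_{i+1}=\mathsf{far}$, then $s_{i+1}=(z',a)$ determines $a$ and $z=z'[a]$. The vertex $v$ is one of at most $d$ out-neighbors of $z$, and then $\delta_i=\chi(vz)$.
\item If $w_{i+1}=\mathsf{near}$, then $s_{i+1}=(z,\delta_i)$ determines $\delta_i$ and $v=z[\delta_i]$, so only $a$ is unknown. If $i=0$, there is at most one choice for $a$. If $w_i=\mathsf{near}$, then $a$ is the color of an edge directed out of $v$, which leaves at most $d$ choices. If $w_i=\mathsf{far}$, there are at most $q$ choices.
\end{itemize}
So there are at most $d$ choices at each index $i$, unless $(w_i,w_{i+1})=(\mathsf{far},\mathsf{near})$. Two occurrences of this pattern cannot overlap, so it occurs at most $t/2$ times. Since $d\le q$, the number of traces is at most $nq\cdot2^t(dq)^{t/2}$. The probability that some trace is followed is therefore at most
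\[
nq\cdot2^t(dq)^{t/2}\left(\frac2q\right)^t\ =\ nq\left(\frac{16}{K}\right)^{t/2}\ \le\ 2n^2K^{-t/4}\ \le\ \frac18 ,
\]
where we used $q<2n$, $K\ge256$ and the definition of $t$.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:success}. By Claim~\ref{cl:adm}, each step of the calm run draws at most two colors in expectation. By Markov's inequality, its first $2^t$ steps draw more than $16\cdot2^t$ colors with probability at most $1/8$. Suppose that neither this event nor the events of Claims~\ref{cl:calm} and~\ref{cl:depth} occur, which has probability at least $5/8$. Then the calm run empties the queue in fewer than $2^t$ steps and never meets the cutoff. The algorithm, given the same random colors, makes the same steps and succeeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
Repeat Algorithm \texttt{Branch-Extend} until it succeeds, and apply its assignments. By Lemmas~\ref{lem:correct} and~\ref{lem:success}, the recourse and the expected time are $O(2^t)$. The theorem follows from \eqref{eq:size}, since $K\ge q/(2\alpha)$.
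\end{proof}

\section{Our $(\Delta+1)$-Color Extension Algorithm}

We now choose between Algorithm \texttt{Branch-Extend} and multi-step Vizing chains, according to the ratio of $\Delta$ to $d$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $q=\Delta+1$. Suppose first that $q\ge2^{11}(d\cdot2^{\sqrt{\log n}}+\log n)$. Then the assumptions of Section~\ref{sec:alg} hold, and $\log K\ge\sqrt{\log n}$. By \eqref{eq:size}, repeating \texttt{Branch-Extend} until it succeeds has recourse and expected time $O(2^{8\sqrt{\log n}})$.

Otherwise $\Delta=O(\alpha\cdot2^{\sqrt{\log n}})$, because $d\le2\alpha$ and $\log n=O(2^{\sqrt{\log n}})$. By Theorem~\ref{th:known}, there is an extension of recourse
\[
O(\Delta^7\log n)=O\big(\alpha^7\cdot2^{7\sqrt{\log n}}\log n\big)=O\big(\alpha^7\cdot2^{8\sqrt{\log n}}\big).
\]
To find an extension, run the algorithm of Theorem~\ref{th:known}. Whenever it exceeds its time bound, undo its changes and start again. The expected time is $\Delta^{O(1)}\log n=\alpha^{O(1)}\cdot2^{O(\sqrt{\log n})}$.
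\end{proof}

\section{A Lower Bound of $n^{\Omega(1/\log\Delta)}$}

In this section we prove Theorem~\ref{th:lower}. Put $q:=\Delta+c$, $k:=\alpha+c$, $J:=\lfloor\log X\rfloor\ge1$ and $Q:=\max\{\Delta,2^J\}$. The hypothesis on $\Delta$ gives $q-2k\ge c+1$, $q\le2Q$ and $Q\ge3$. A \emph{list} is a set of $c+1$ colors. All colorings in this section use the palette $[q]$.

\subsection{Guards and Funnels}

\begin{definition}
Let $\Lambda$ be a list and let $\gamma\notin\Lambda$. A \emph{$(\gamma,\Lambda)$-guard of level $j$} is a fully colored graph with a pendant edge of color $\gamma$, called its \emph{stem}, with the following property. Every coloring of all its edges that gives the stem a color in $\Lambda$ differs from the given one on at least $2^j$ edges. We call the pendant end of the stem the \emph{free end}.

A \emph{$\Lambda$-funnel of level $j$} is obtained by taking a $(\gamma,\Lambda)$-guard of level $j$ for each $\gamma\notin\Lambda$, and identifying their free ends into one vertex, the \emph{center}.
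\end{definition}

The center of a funnel has degree $q-c-1=\Delta-1$, and its missing colors are those of $\Lambda$.

\begin{observation}\label{obs:funnel}
Attach one more edge to the center of a $\Lambda$-funnel of level $j$. Every coloring of all the edges that gives this edge a color outside $\Lambda$ changes at least $2^j$ edges of the funnel.
\end{observation}

\begin{proof}
Only $q-c-2$ colors outside $\Lambda$ remain for the $q-c-1$ stems. So some stem gets a color in $\Lambda$.
\end{proof}

We call a guard \emph{layered} if its vertices have depths, with the free end alone at depth 0, such that every edge joins consecutive depths and every other vertex has between 1 and $\alpha$ edges to the previous depth.

\begin{lemma}\label{lem:guard}
For every $0\le j\le J$, every list $\Lambda$ and every $\gamma\notin\Lambda$, there is a layered $(\gamma,\Lambda)$-guard of level $j$ and maximum degree at most $\Delta$, with at most $N_j:=Q^{8j}\exp(c2^{j+1}/\alpha)$ vertices besides the free end.
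\end{lemma}

\begin{proof}
For $j=0$ we take a single edge. Let $j\ge1$ and $T:=2^j$. Choose disjoint sets $A\supseteq\Lambda$ and $B\ni\gamma$ of $k$ colors each, and let $P:=[q]\setminus(A\cup B)$. Then $|P|\ge c+1$. Write $A_i:=A$ for even $i$ and $A_i:=B$ for odd $i$.

\medskip
\noindent\textbf{The core.}
The core has layers $L_0,\ldots,L_T$, of sizes $n_0=1$ and $n_{i+1}=\max\{k,\lceil n_ik/\alpha\rceil\}$. The stem joins the free end to the vertex of $L_0$. For $i<T$, arrange $L_{i+1}$ in a cyclic order, and let the vertices of $L_i$ in turn be joined to the next $k$ vertices in this order. Since $k\le n_{i+1}\le n_ik\le\alpha n_{i+1}$, there are no parallel edges, and each vertex of $L_{i+1}$ gets between 1 and $\alpha$ edges. As $\alpha\le k$, K\H{o}nig's theorem lets us color the edges between $L_i$ and $L_{i+1}$ with the $k$ colors of $A_i$.

\medskip
\noindent\textbf{The pins.}
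For each core vertex $v$ and each $\delta\in P$, choose a list $\Lambda'$ with $\delta\in\Lambda'\subseteq P$. Join $v$ by an edge of color $\delta$, called a \emph{pin}, to the center of a new $\Lambda'$-funnel of level $j-1$, whose guards are given by induction.

The resulting graph is layered and properly colored. A core vertex has degree at most $\alpha+k+(q-2k)=\Delta$, and the center of a funnel has degree $\Delta$.

\medskip
\noindent\textbf{The cost of a recoloring.}
Consider a coloring that gives the stem a color in $\Lambda\subseteq A_0$. Suppose first that some edge between two core vertices gets a color in $P$. Each of its endpoints has $|P|$ pins, so each has a pin whose new color is outside $P$, and hence outside the list of its funnel. By Observation~\ref{obs:funnel}, at least $2^{j-1}$ edges change in each of two disjoint funnels.

Suppose instead that all edges between core vertices get colors in $A\cup B$. We show by induction on $i\le T$ that some edge entering $L_i$ from the previous depth gets a color in $A_i$. For $i=0$ this is the stem. If such an edge enters $v\in L_i$ with $i<T$, then at most $k-1$ of the $k$ edges from $v$ to $L_{i+1}$ get colors in $A_i$. So one of them gets a color in $A_{i+1}$, as required. Originally no edge entering $L_i$ had a color in $A_i$, so more than $T$ edges change. In both cases at least $2^j$ edges change.

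\medskip
\noindent\textbf{The size.}
By induction on $i$, we have $n_i\le(k+i)(1+c/\alpha)^i$. Since $k,T\le Q$, the core has at most $g:=4Q^2\exp(c2^j/\alpha)$ vertices. The number of vertices besides the free end is thus at most
\[
g\,(1+q+q^2N_{j-1})\ \le\ 3q^2gN_{j-1}\ \le\ 48Q^4\exp(c2^j/\alpha)\,N_{j-1}\ \le\ N_j ,
\]
where the last step uses $48\le Q^4$.
\end{proof}

\subsection{Concluding the Proof of Theorem \ref{th:lower}}

Take disjoint lists $\Lambda_x$ and $\Lambda_y$, and join the centers $x$ and $y$ of a $\Lambda_x$-funnel and a $\Lambda_y$-funnel of level $J$ by an uncolored edge. Any color for $xy$ lies outside one of the two lists. By Observation~\ref{obs:funnel}, every extension has recourse at least $2^J\ge X/2$.

The graph is connected and has maximum degree $\Delta$. Put $x$ at depth 0 and $y$ at depth 1. Then every edge joins consecutive depths, so the graph is bipartite. Each vertex has at most $\alpha$ edges to the previous depth, and putting these edges in different classes covers the graph by $\alpha$ forests. Finally, the number of vertices is at most
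\[
2(1+qN_J)\ \le\ Q^3N_J\ \le\ Q^{11J}\cdot2^{3c2^J/\alpha}.
\]
The first two terms in the definition of $X$ give $11J\log Q\le\frac12\log n$, and the third gives $3c2^J/\alpha\le\frac12\log n$. So there are at most $n$ vertices. \qed

\begin{proof}[Proof of Corollary \ref{cor:tight}]
For large $n$, the hypotheses of Theorem~\ref{th:large} hold for $q\in\{\Delta,\Delta+1\}$, and $\log(q/(2\alpha))=\Omega(\log\Delta)$. This gives the upper bound. For the lower bound, apply Theorem~\ref{th:lower} with $c\in\{0,1\}$. Since $\log\Delta\ge\sqrt{\log n}$, the second term in $X$ is at least the first. If $c=1$ and $\alpha\log n\ge n^{1/\log\Delta}$, then the third term is at least a sixth of the first. Hence $X=\Omega(n^{1/(22\log\Delta)})$. If $X<2$, the claimed bound is a constant, and it is attained by joining the centers of two funnels of level 0.
\end{proof}

\begin{thebibliography}{99}
\small

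\bibitem{ABB25} S. Assadi, S. Behnezhad, S. Bhattacharya, M. Costa, S. Solomon and T. Zhang. Vizing's theorem in near-linear time. STOC 2025. arXiv:2410.05240.

\bibitem{Ber22} A. Bernshteyn. A fast distributed algorithm for $(\Delta+1)$-edge-coloring. \emph{J. Combin. Theory Ser. B}, 2022. arXiv:2006.15703.

\bibitem{BD25} A. Bernshteyn and A. Dhawan. Fast algorithms for Vizing's theorem on bounded degree graphs. arXiv:2303.05408.

\bibitem{BCPS24a} S. Bhattacharya, M. Costa, N. Panski and S. Solomon. Density-sensitive algorithms for $(\Delta+1)$-edge coloring. ESA 2024. arXiv:2307.02415.

\bibitem{BCPS24b} S. Bhattacharya, M. Costa, N. Panski and S. Solomon. Arboricity-dependent algorithms for edge coloring. SWAT 2024. arXiv:2311.08367.

\bibitem{BCSZ25} S. Bhattacharya, M. Costa, S. Solomon and T. Zhang. Even faster $(\Delta+1)$-edge coloring via shorter multi-step Vizing chains. SODA 2025. arXiv:2410.12479.

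\bibitem{CHLPU} Y.-J. Chang, Q. He, W. Li, S. Pettie and J. Uitto. The complexity of distributed edge coloring with small palettes. SODA 2018.

\bibitem{Chr23} A. B. G. Christiansen. The power of multi-step Vizing chains. STOC 2023. arXiv:2210.07363.

\bibitem{CRV24} A. B. G. Christiansen, E. Rotenberg and J. Vlieghe. Sparsity-parameterised dynamic edge colouring. SWAT 2024. arXiv:2311.10616.

\bibitem{GP20} J. Greb\'ik and O. Pikhurko. Measurable versions of Vizing's theorem. \emph{Adv. Math.}, 2020.

\bibitem{KNS26} H. Kaplan, D. Naori and Y. Sadeh. Dynamic edge coloring of forests. arXiv:2605.09711, 2026.

\bibitem{Kow24} \L. Kowalik. Edge-coloring sparse graphs with $\Delta$ colors in quasilinear time. ESA 2024. arXiv:2401.13839.

\bibitem{MB83} D. W. Matula and L. L. Beck. Smallest-last ordering and clustering and graph coloring algorithms. \emph{J. ACM}, 1983.

\bibitem{MG92} J. Misra and D. Gries. A constructive proof of Vizing's theorem. \emph{Inform. Process. Lett.}, 1992.

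\bibitem{SK26} Y. Sadeh and H. Kaplan. Beyond Vizing chains: improved recourse in dynamic edge coloring. arXiv:2602.09497, 2026.

\bibitem{Viz64} V. G. Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskret. Analiz}, 1964.

\end{thebibliography}

\appendix
\section{Data Structures}\label{app:ds}

The orientation depends only on $G$. Repeatedly delete a vertex of minimum degree, and direct its remaining edges away from it. This takes linear time \cite{MB83}. Every subgraph of $G$ has average degree below $2\alpha$, so the largest out-degree $d$ is less than $2\alpha$. Each edge stores its direction.

The coloring is kept in a hash table that maps each occupied slot to its edge. Each vertex $v$ also keeps a doubly linked list of the colors in $[\deg(v)]$ that are missing at $v$, with an array of pointers into the list. This list is nonempty whenever $v$ has an uncolored edge. These structures are standard. They take linear space and expected linear time to build, and support lookups and color changes in expected constant time. To apply an extension, we first uncolor all the edges that change, and then insert their new colors.

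Each run of \texttt{Branch-Extend} keeps the slots of its marked cells in a new hash table, whose size is proportional to the number of steps. The algorithm of Theorem~\ref{th:known} is used only when a factor polynomial in $\Delta$ is affordable, so its queries about the colors at a vertex can be answered by scanning the edges of that vertex.

\end{document}
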